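\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\bb}{\bar b}
\newcommand{\KL}{\operatorname{KL}}
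\newcommand{\dist}{\operatorname{dist}}

\title{Data-driven optimal stopping: The price of exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider repeated optimal stopping of a scalar diffusion with unknown drift. Christensen, Dexheimer and Strauch showed that, under a margin condition with exponent $\beta\in(0,1)$, watching the unstopped process for $T$ time units yields a barrier with simple regret of order $T^{-1/(2-2\beta)}$. This experiment forgoes a payoff of order $T$. We prove that, if the expected forgone payoff may not exceed $R$, the minimax simple regret is of order $(\log(\e T/R)/T)^{1/(2-2\beta)}$. This holds for all $R$ between a constant multiple of the minimax cumulative regret and $T$. We also determine the minimax cumulative regret up to constants. It is $\sqrt T$ without a margin condition, $T(\log T/T)^{1/(2-2\beta)}$ for $0<\beta<1/2$, $\log^2T$ for $\beta=1/2$, and $\log T$ for $\beta>1/2$. One strategy attains all of these rates without knowing $\beta$. This closes the polynomial gap between the known bounds and disproves a conjecture on the impossibility of adaptation.
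\end{abstract}

\noindent{\small\textit{2020 MSC:} Primary 93E35; secondary 60J55, 60J60, 62M05\\
\textit{key words:} Optimal stopping, simple regret, cumulative regret, adaptation, Ray--Knight theorem.}

\section{Introduction}\label{sec:intro}
An agent who learns to control a system usually has no data except those produced by its own decisions. In a stopping problem, this is a severe restriction. Collecting a payoff ends the observation, so the states beyond the stopping barrier are never seen. The existing theory for diffusions with nonparametric drift gets around the difficulty by setting aside periods in which the process runs freely and nothing is earned \cite{CDS,CS,CST}. We show that such periods are almost entirely dispensable, and we quantify what is lost without them.

We use the model of \cite{CDS}. Between interventions, the state follows
\begin{equation}\label{eq:sde}
\mathrm dX_t=b(X_t)\dd t+\mathrm dW_t,\qquad X_0=0,
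\end{equation}
where $W$ is a Brownian motion. For given $\mathbf C\ge1$ and $A,\gamma>0$, the unknown drift lies in
\[
\Sigma=\big\{b\in\operatorname{Lip}_{\rm loc}(\R):\ |b(x)|\le\mathbf C(1+|x|)\text{ for all }x,\ \ b(x)\operatorname{sgn}(x)\le-\gamma\text{ for }|x|>A\big\}.
\]
Stopping in state $y$ pays a known amount $g(y)$ and resets the process to $0$. Let $\xi_b(y)$ be the mean time needed to reach $y>0$ from $0$. Fix $0<y_1<\zeta$ and $M>0$, and put $I=[y_1,\zeta]$. The class $\cG$ consists of all $g\in C((0,\infty))$ such that $g(0+)<0$, $y_1=\inf\{g>0\}$, $|g|\le M$ on $I$, and $\sup_{(0,\infty)}g/\xi_b=\sup_{(0,\zeta]}g/\xi_b$ for every $b\in\Sigma$. The best long-run payoff per unit of time (see \cite{CS}) and the \emph{simple regret} of a barrier $y$ are
\[
\Phi_b(g)=\max_{y\in I}\frac{g(y)}{\xi_b(y)}\qquad\text{and}\qquad\Delta(y)=\Delta_b(y)=\Phi_b(g)-\frac{g(y)}{\xi_b(y)}.
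\]

\paragraph*{The optimal stopping problem with a regret budget}
A \emph{strategy} is an increasing sequence of possibly infinite stopping times $\tau_k$ of the observed process, with stopping positions $Y_k=X_{\tau_k-}\in I$ and resets $X_{\tau_k}=0$. Independent randomisation is allowed. With $N_T=\#\{k:\tau_k\le T\}$, its \emph{cumulative regret} is
\[
R_T=\Phi_b(g)T-\E_b\Big[\sum_{k\le N_T}g(Y_k)\Big].
\]
At time $T$, the agent also recommends a barrier $\hat y_T\in I$. Strategy and recommendation may depend on $T$, on $g$ and on the constants $\mathbf C,A,\gamma,y_1,\zeta,M$. We ask how small $\Delta(\hat y_T)$ can be made subject to $R_T\le R$, and which budgets $R$ are feasible. Pure exploration corresponds to $R\asymp T$. For finitely many bandit arms, the conflict between the two kinds of regret was identified in \cite{BMS}.

\paragraph*{Main findings}
The answers depend on the margin condition introduced in \cite{CDS}. As in the proof of Lemma~2.2 there, the maximisers are taken to lie in $I$.

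\begin{assump}\label{ass}
Let $\Delta_0\in(0,1)$, $n\in\N$ and $\eta,\beta>0$. There are maximisers $x_1,\dots,x_n\in I$ of $g/\xi_b$ such that, for $0<t\le\Delta_0$, every $y>0$ with $\Delta(y)\le t$ satisfies $\min_i|y-x_i|<\eta t^\beta/2$.
\end{assump}

We keep $\Delta_0,n,\eta$ fixed, write $\cP_\beta$ for the set of pairs $(b,g)\in\Sigma\times\cG$ satisfying Assumption~\ref{ass}, and set $\cP_0=\Sigma\times\cG$. For $\beta\in[0,1)$, let
\[
q=\frac1{2-2\beta}.
\]
The main theorem of \cite{CDS} (Theorem~2.3) gives simple regret $O(T^{-q})$ for $\beta\in(0,1)$, based on an unstopped path of length $T$. A budget $R$ pays for an unstopped path of length of order $R$, and so leads to the bound $R^{-q}$. We show that the minimax simple regret under this budget is in fact of order
\begin{equation}\label{eq:frontier}
\Big(\frac{\log(\e T/R)}{T}\Big)^{q},\qquad Cr_\beta(T)\le R\le T.
\end{equation}
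The rate of \cite{CDS} is the endpoint $R=T$. Reducing the budget to the smallest feasible order costs only a logarithmic factor, and this factor cannot be avoided. In \eqref{eq:frontier}, $r_\beta(T)$ is the rate in the last column of the following table, which we prove to be the order of the minimax cumulative regret over $\cP_\beta$.

\begin{center}
\begin{tabular}{llll}
\toprule
 & earlier upper bound & earlier lower bound & $r_\beta(T)$\\
\midrule
$\beta=0$ & $T^{2/3}$ \cite{CS} & $\sqrt T$ \cite{CDS} & $\sqrt T$\\
$0<\beta<1/2$ & $T^{(2-2\beta)/(3-2\beta)}$ \cite{CDS} & $T^{1-q}$ (announced in \cite{CDS}) & $T^{1-q}(\log T)^q$\\
$\beta=1/2$ & $\sqrt T$ \cite{CDS} & -- & $\log^2T$\\
$\beta>1/2$ & $T^{(2-2\beta)/(3-2\beta)}$ if $\beta<1$ \cite{CDS} & -- & $\log T$\\
\bottomrule
\end{tabular}
\end{center}

The case $\beta=1/2$ covers smooth non-degenerate maxima. The upper bounds of \cite{CDS} require an exploration time tuned to $\beta$; for $\beta\ge1$, the same tuning would give $\log T$. It is conjectured in \cite[Section~5]{CDS}, in analogy with continuum-armed bandits \cite{LC}, that no strategy is optimal for two different exponents in $(0,1)$. Our strategy is rate-optimal for all $\beta\ge0$ at once. The lower bounds require $y_1<A$ and a sufficiently large $M$. They hold for all strategies and on $\cP_\beta$ itself, whereas \cite[Theorem~3.3]{CDS} concerns an enlarged class of payoffs.

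Several ingredients come from the bandit literature. Playing the most informative action that has not been eliminated is the approach of \cite{ZC} to one-sided feedback. Confidence levels that decrease towards the horizon appear in \cite{AB,AO}. Our logarithmic and exponential lower bounds use the change-of-measure arguments of \cite{LR,BMS}. What is specific here is that the information in a stopped path fades linearly as the state approaches the barrier. We handle this with an estimator derived from the Ray--Knight theorem; a discrete relative of that theorem has been used for inference on random environments in \cite{Com}. Regret of order $\log T$ was recently obtained for a Poisson parking problem \cite{AT} and for reflection control of a Brownian motion with constant coefficients \cite{PYY}. By our results, this rate is out of reach over $\cP_{1/2}$.

\paragraph*{Outline of the paper}
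Section~\ref{sec:up} constructs the estimator and the strategy, and bounds the simple regret. Section~\ref{sec:low} contains the matching lower bounds. The cumulative regret is treated in Section~\ref{sec:cum}, which ends with the proof of \eqref{eq:frontier}. Section~\ref{sec:fin} discusses what remains open, and Appendix~\ref{app} proves the auxiliary results.

\section{Upper bounds on the simple regret}\label{sec:up}
Throughout, $c,C>0$ are constants that may change from line to line. They may depend on the parameters of $\cP_\beta$, but never on $T$, $b$ or $g$. We write $\|\cdot\|_p$ for the norm of $L^p(\P_b)$. Let $\cX$ be the set of maximisers of $g/\xi_b$ in $I$, and let $x^*=\max\cX$. Under Assumption~\ref{ass}, $\cX$ has at most $n$ elements and
\begin{equation}\label{eq:margin}
\dist(y,\cX)\le L\Delta(y)^\beta,\qquad y\in I,
\end{equation}
with $L=(\eta/2)\vee\zeta\Delta_0^{-\beta}$. Lemma~\ref{lem:basic}(a) below implies $\Delta\le C$ on $I$. Hence \eqref{eq:margin} also holds for every smaller positive exponent, with a different $L$.

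Let $s$ be the scale function, with $s(0)=0$ and $s'(x)=\exp(-2\int_0^xb)$. By \cite[(2.2)]{CDS},
\begin{equation}\label{eq:psi}
\xi_b(x)=\int_0^x\psi(z)\dd z,\qquad\text{where}\quad\psi(x)=\psi_b(x)=2s'(x)\int_{-\infty}^x\frac{\mathrm dz}{s'(z)}.
\end{equation}
We use this formula to define $\xi_b$ on all of $\R$. Note that $\frac12\psi'+b\psi=1$.

Our strategies consist of two kinds of rounds. A \emph{round with barrier $y\in I$} is stopped when it first hits $y$. A \emph{probe} runs until it hits $\zeta+1$ and is stopped on its subsequent return to $\zeta$. For an arbitrary strategy, put
\[
O_T=\int_0^T\1\{X_t>\zeta\}\dd t,\qquad\cC_T=\E_b\Big[\sum_{k\le N_T}\Delta(Y_k)+O_T\Big].
\]
The next lemma, proved in Appendix~\ref{app}, allows us to work with $\cC_T$ in place of $R_T$.

\begin{lemma}\label{lem:basic}
There is $c_0\ge1$, depending only on $\mathbf C,A,\gamma,\zeta$, such that the following holds for all $(b,g)\in\cP_0$, all $T\ge1$ and all strategies.
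\begin{enumerate}
\item[\rm(a)] On $[0,\zeta+1]$, the functions $s'$ and $\psi$ take values in $[c_0^{-1},c_0]$, and $|\psi'|\le c_0$.
\item[\rm(b)] The duration $\tau$ of a probe, or of a round with a barrier, satisfies $\E_b\e^{\tau/c_0}\le2$.
\item[\rm(c)] $\E_bN_T\le CT$ and $R_T\le C(\cC_T+1)$. If $\Phi_b(g)\ge1$, then $\cC_T\le C(R_T\vee1)$.
\item[\rm(d)] $\P_b\big(N_T<T/(4c_0\zeta)\big)\le C(\cC_T+1)/T$.
\item[\rm(e)] If $v\ge0$ is bounded, piecewise continuous and zero outside $I$, then
\[
\E_b\int_0^Tv(X_t)\dd t\le C\int v(z)\Big(\E_b\sum_{k\le N_T}(Y_k-z)^++\cC_T+1\Big)\dd z.
\]
\end{enumerate}
\end{lemma}

\subsection{Finite-sample analysis for estimation from stopped paths}
Consider a \emph{batch} of $k$ independent solutions of \eqref{eq:sde}, the $i$th being observed until it hits a deterministic level $\ell_i\in[y_1,\zeta+1]$. Suppose that at least $m\ge2$ of the levels equal $U$, and set $U_-=(1-1/m)U$. Let $\Lambda^z$ be the total local time (occupation density) of the batch at $z$, let $S$ be the total time spent below $0$, and let $\nu(z)=\#\{i:\ell_i>z\}$. For $x\in[0,U_-]$, define
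\[
\hat s'(x)=\frac{\Lambda^0}{\Lambda^x}\exp\Big(-\int_0^x\frac{2\nu(z)-2}{\Lambda^z}\dd z\Big),\qquad
\hat\psi(x)=\Pi\bigg[2\hat s'(x)\Big(\frac S{\Lambda^0}+\int_0^x\frac{\mathrm dz}{\hat s'(z)}\Big)\bigg],
\]
where $\Pi$ is the projection onto $[c_0^{-1},c_0]$. Extend $\hat\psi$ to $(U_-,U]$ by the value $\hat\psi(U_-)$, and put
\[
\hat\xi(x)=\int_0^x\hat\psi(z)\dd z,\qquad\hat f=g/\hat\xi,\qquad H=\xi_b/\hat\xi\in[c_0^{-2},c_0^2].
\]
The accuracy of $\hat f$ deteriorates near $U$. We describe this by means of
\[
d_a(x,y)=(x\vee y)-(x\wedge y\wedge a)=|x-y|+(x\wedge y-a)^+,\qquad a\in[0,U].
\]
This function is $1$-Lipschitz in each of $x$ and $y$.

\begin{proposition}\label{prop:est}
Let $(b,g)\in\cP_0$. There are random variables $\Xi(a)\ge0$, $a\in[0,U]$, such that
\begin{equation}\label{eq:incr}
\big|\hat f(y)-\hat f(x)+H(y)\big(\Delta(y)-\Delta(x)\big)\big|\le\Xi(a)\,d_a(x,y),\qquad x,y\in[y_1,U\wedge\zeta].
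\end{equation}
With a constant $c_1$ depending only on $\mathbf C,A,\gamma,y_1,\zeta,M$, they satisfy the following for all $p\ge2$.
\begin{enumerate}
\item[\rm(a)] $\|\Xi((1-\rho)U)\|_p\le c_1\sqrt{p\log(\e/\rho)/m}$ for $\rho\in(0,1]$, and $\|\Xi(U)\|_p\le c_1\sqrt{p\log(\e m)/m}$.
\item[\rm(b)] If $u\in\N$ and the batch contains $um$ paths with level $V\le U$, then
\[
\|\Xi(V)\|_p\le c_1\sqrt{p(1+u^{-1}\log m)/m}.
\]
\item[\rm(c)] If $U\le\zeta$, $\varepsilon\in(0,1]$ and the batch contains $\lfloor\varepsilon m\rfloor$ paths with level $\zeta+1$, then
\[
\|\Xi(U)\|_p\le c_1p\sqrt{\log(\e/\varepsilon)/m}.
\]
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app}. Its key point is that $\log\hat s'(x)-\log s'(x)$ is exactly an increment of a local martingale in the space variable, with quadratic variation $4\int_0^x\mathrm dz/\Lambda^z$.

\subsection{Upper bound on the simple regret of the controlled process}\label{sec:strategy}
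We now define the strategy $K(T,\varepsilon,\kappa)$. The parameter $\varepsilon\in[1/T,1]$ governs the proportion of probes, and $\kappa\ge4$ is an integer. Let $J$ be the largest integer with $12c_0\kappa2^J\le T$; we take $T$ so large that $J\ge1$. Put $\lambda=\log(\e/\varepsilon)$ and, for $j=1,\dots,J$,
\[
m_j=2^j,\qquad u_j=\kappa(J+1-j),\qquad h_j=\sqrt{\frac{1+j/u_j}{m_j}},\qquad\rho_j=1\wedge\frac{u_j}{m_j}.
\]
The strategy maintains two barriers $V_j\le U_j$, starting from $U_1=V_1=\zeta$. \emph{Epoch $j$} consists of
\begin{center}
$m_j$ rounds with barrier $U_j$,\quad $u_jm_j$ rounds with barrier $V_j$,\quad and $\lfloor\varepsilon m_j\rfloor$ probes.
\end{center}
Conditionally on the earlier epochs, these rounds form a batch with $U=U_j$ and $m=m_j$, the probes being used until they hit $\zeta+1$. Let $\hat f_j$ be the resulting estimator on $I_j=[y_1,U_j]$. Define four anchors and widths by
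\[
\begin{array}{c|cccc}
i&1&2&3&4\\ \hline
a_{j,i}&0&U_j&V_j&(1-\rho_j)U_j\\[2pt]
\omega_{j,i}/(\e c_1)&\sqrt{u_j/m_j}&u_j\sqrt{\lambda/m_j}&\sqrt{u_j}\,h_j&\sqrt{u_j\log(\e/\rho_j)/m_j}
\end{array}
\]
and put $d_{j,i}=d_{a_{j,i}}$ and $w_j(x,y)=2\min_i\omega_{j,i}d_{j,i}(x,y)$. The barriers are updated by
\begin{align*}
U_{j+1}&=\max\big\{y\in I_j:\ \hat f_j(x)-\hat f_j(y)\le w_j(x,y)\text{ for all }x\in I_j\big\},\\
V_{j+1}&=\max\big\{y\in I_j:\ \hat f_j(x)-\hat f_j(y)\le w_j(x,y)\wedge h_j^{1/2}|x-y|^{3/2}\text{ for all }x\in I_j\big\}.
\end{align*}
Both sets are compact and contain the maximisers of $\hat f_j$. After epoch $J$, all rounds use the barrier $U_{J+1}$. We recommend $\hat y_T=U_{J+1}$ if epoch $J$ ends by time $T$, and $\hat y_T=\zeta$ otherwise.

The barrier $U_j$ is an upper confidence bound for $x^*$. The barrier $V_j$ passes a stricter test and supplies cheap information on the states below it; it is needed for the sharp cumulative regret at $\beta=1/2$. None of $\beta,\eta,n,\Delta_0$ enters the definition. For $\varepsilon=1/T$, there are no probes, and we obtain an impulse control strategy in the sense of \cite[Definition~4.1]{CDS}. From now on, constants may also depend on $\kappa$ and $p$, but not on $\varepsilon$.

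\begin{theorem}\label{thm:simple}
\begin{enumerate}
\item[\rm(a)] Let $\beta\in[0,1)$, $p\ge1$ and $\kappa\ge4\vee2p(1+q)$. For large $T$ and all $\varepsilon\in[1/T,1]$, the recommendation of $K(T,\varepsilon,\kappa)$ satisfies
\[
\sup_{(b,g)\in\cP_\beta}\|\Delta(\hat y_T)\|_p\le C\Big(\frac{\lambda_\beta}T\Big)^q,
\]
where $\lambda_0=1$ and $\lambda_\beta=\log(\e/\varepsilon)$ for $\beta>0$.
\item[\rm(b)] Let $\beta\ge1$. For every integer $2\le m\le T/(2c_0)$, there are a strategy and a recommendation such that, uniformly over $\cP_\beta$,
\[
\P_b(\hat y_T\notin\cX)\le C\e^{-cm}\qquad\text{and}\qquad R_T\le C(m+T\e^{-cm}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $\Xi_{j,i}$ for the variable $\Xi(a_{j,i})$ of epoch $j$. We use two consequences of \eqref{eq:incr}, valid for each $i$:
\begin{align}
c_0^{-2}\Delta(y)&\le\hat f_j(x)-\hat f_j(y)+\Xi_{j,i}d_{j,i}(x,y),&&x\in\cX\cap I_j,\ y\in I_j,\label{eq:opt}\\
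\Delta(y)&\le\Delta(x)+c_0^2(2\omega_{j,i}+\Xi_{j,i})d_{j,i}(x,y),&&x\in I_j,\ y\in\{U_{j+1},V_{j+1}\}.\label{eq:acc}
\end{align}
Let $\Omega_j$ be the event that $\Xi_{l,i}\le\omega_{l,i}$ for all $l\le j$ and all $i$; in particular, $\Omega_0$ is the whole space. Proposition~\ref{prop:est} with moment order $u_l$ and Markov's inequality give
\[
\P_b(\Omega_j^{\mathsf c})\le4\sum_{l\le j}\e^{-u_l}\le5\e^{-u_j}.
\]
On $\Omega_j$, \eqref{eq:opt} shows that
\begin{equation}\label{eq:half}
\hat f_j(y)-\hat f_j(x)\le w_j(x,y)/2,\qquad x\in\cX\cap I_j,\ y\in I_j.
\end{equation}
By induction, $U_{j+1}\ge x^*$ on $\Omega_j$.

In the last epochs, $\P_b(\Omega_j^{\mathsf c})$ is only bounded by a constant, so we must also control the damage done by a wrong elimination. Put
\[
D_{j+1}=\Delta(U_{j+1})\vee\Delta(V_{j+1}),\qquad B_{j+1}=D_{j+1}\1_{\Omega_j^{\mathsf c}},\qquad B_1=0.
\]
Let $y\in\{U_{j+1},V_{j+1}\}$, let $x'\in\cX$ be nearest to $y$, and set $x=x'\wedge U_j$. Then $|x-y|\le\dist(y,\cX)$. Moreover, $\Delta(x)\le B_j$, because $x\ne x'$ means $x=U_j<x^*$, which is impossible on $\Omega_{j-1}$. If $\beta>0$, then \eqref{eq:acc} with $i=2$ and \eqref{eq:margin} give
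\[
\Delta(y)\le B_j+C(\omega_{j,2}+\Xi_{j,2})\Delta(y)^\beta.
\]
If $\beta=0$, then \eqref{eq:acc} with $i=1$ gives $\Delta(y)\le B_j+C(\omega_{j,1}+\Xi_{j,1})$. In both cases, with the respective index $i$,
\[
D_{j+1}\le2B_j+Z_j,\qquad Z_j=C(\omega_{j,i}+\Xi_{j,i})^{2q}.
\]
By Proposition~\ref{prop:est}, $\|Z_j\|_{2p}\le Cz_j$, where $z_j=(u_j^2\lambda_\beta/m_j)^q$. Since $B_{j+1}\le2B_j+Z_j\1_{\Omega_j^{\mathsf c}}$, H\"older's inequality yields
\[
\|B_{j+1}\|_p\le C\sum_{l\le j}2^{j-l}z_l\e^{-u_l/(2p)}\le Cz_j\e^{-u_j/(2p)}\sum_{k\ge0}(1+k)^{2q}(2/\e)^{(1+q)k}.
\]
Here we used $u_{j-k}=u_j+\kappa k\le(1+k)u_j$ and the assumption on $\kappa$. Therefore,
\begin{equation}\label{eq:BD}
\|B_{j+1}\|_p\le Cz_j\e^{-u_j/(2p)}\qquad\text{and}\qquad\|D_{j+1}\|_p\le Cz_j.
\end{equation}
As $u_J=\kappa$ and $m_J\asymp T$, we have $z_J\le C(\lambda_\beta/T)^q$. Finally, the epochs contain at most $\frac32\sum_ju_jm_j\le6\kappa2^J\le T/(2c_0)$ rounds. By Lemma~\ref{lem:basic}(b), they last longer than $T$ with probability at most $2^{T/(2c_0)}\e^{-T/c_0}\le\e^{-T/(2c_0)}$. This proves (a).

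(b) Run $m$ probes, compute $\hat f$ with $U=\zeta+1$, and use its largest maximiser $\check y$ in $I$ as the barrier from then on. Recommend $\check y$ if the probes end by time $T$, which fails with probability at most $\e^{-m}$, and $\zeta$ otherwise. On $I$, we have $d_\zeta(x,y)=|x-y|$. Hence \eqref{eq:incr} and \eqref{eq:margin} with exponent $1$ give
\[
\Delta(\check y)\le c_0^2\,\Xi(\zeta)\dist(\check y,\cX)\le C\,\Xi(\zeta)\Delta(\check y).
\]
Thus $\check y\notin\cX$ forces $\Xi(\zeta)\ge1/C$. By Proposition~\ref{prop:est}(a), with $\rho=1/(\zeta+1)$ and moment order a small multiple of $m$, this has probability at most $C\e^{-cm}$. Parts (b) and (c) of Lemma~\ref{lem:basic}, the latter applied conditionally after the probes, give $\cC_T\le C(m+T\e^{-cm})$, and the same bound follows for $R_T$.
\end{proof}

\section{Lower bounds for the simple regret}\label{sec:low}
We compare two drifts which differ mainly where a strategy with small regret spends little time. Fix a strategy, and let $\KL(b,\bb)$ be the Kullback--Leibler divergence of the law of the observations up to time $T$ under $b$ from that under $\bb$. If $b-\bb$ is bounded, Girsanov's theorem gives, as in \cite[Lemma~A.1]{CDS}, $\KL(b,\bb)=\frac12\E_b\int_0^T(b-\bb)^2(X_t)\dd t$. If, in addition, $b=\bb$ outside $I$, Lemma~\ref{lem:basic}(e) yields
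\begin{equation}\label{eq:KL}
\KL(b,\bb)\le C\int(b-\bb)^2(z)\Big(\E_b\sum_{k\le N_T}(Y_k-z)^++\cC_T+1\Big)\dd z,
\end{equation}
with $\cC_T$ computed under $b$. We combine this with the Bretagnolle--Huber inequality \cite[Theorem~14.2]{LS}: for each event $E$ observable by time $T$,
\begin{equation}\label{eq:BH}
\P_b(E)+\P_{\bb}(E^{\mathsf c})\ge\tfrac12\e^{-\KL(b,\bb)}.
\end{equation}

Given $b\in\Sigma$ and $x_0\in I$, call $(\bb,g)$ a \emph{$\vartheta$-alternative} if
\begin{itemize}
\item $(b,g)$ and $(\bb,g)$ belong to $\cP_\beta$, and $\Phi_b(g),\Phi_{\bb}(g)\ge1$;
\item $x_0$ is the only maximiser of $g/\xi_b$;
\item $\Delta_b(y)\vee\Delta_{\bb}(y)\ge\vartheta$ for all $y\in I$.
\end{itemize}
The following hypotheses are constructed in Appendix~\ref{app}.

\begin{proposition}\label{prop:hyp}
Let $\beta\ge0$. Suppose that $\Sigma\ne\emptyset$, $y_1<A$ and $M\ge M_0$, where $M_0$ is a constant depending only on $\mathbf C,A,\gamma,y_1,\zeta,\eta,\beta$. Then there are $b\in\Sigma$, $x_0\in I$ and $w>0$ with $[x_0-w,x_0+2w]\subset I$ and the following properties.
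\begin{enumerate}
\item[\rm(a)] If $\beta<1$, $\lambda\ge1$ and $0<\sigma\le c\e^{-\lambda}$, there is a $c\sigma^{2q}$-alternative with
\[
|b-\bb|(x_0-t)\le\frac{C\sigma}{\lambda t}\quad\text{for }w\e^{-\lambda}\le t\le w,\qquad b=\bb\quad\text{elsewhere}.
\]
\item[\rm(b)] If $\beta>0$, there is a $c$-alternative with $|b-\bb|\le\1_{[x_0+w,x_0+2w]}$.
\item[\rm(c)] If $\beta=1/2$, there is a payoff $g$ such that, for each $h\in(0,c]$, there is a $ch^2$-alternative $(\bb_h,g)$ with $|b-\bb_h|\le\1_{[x_0+h,x_0+2h]}$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:lowsimple}
Under the assumptions of Proposition~\ref{prop:hyp}, let $T$ be large and $1\le R\le T$. Consider any strategy with $T\wedge\sup_{\cP_\beta}R_T\le R$ and any recommendation $\tilde y_T$.
\begin{enumerate}
\item[\rm(a)] If $\beta\in[0,1)$, then
\[
\sup_{(b,g)\in\cP_\beta}\P_b\bigg(\Delta_b(\tilde y_T)\ge c\Big(\frac{1+\beta\log(T/R)}T\Big)^q\bigg)\ge c.
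\]
\item[\rm(b)] If $\beta>0$, then $\sup_{(b,g)\in\cP_\beta}\P_b(\Delta_b(\tilde y_T)\ge c)\ge c\e^{-CR}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any $\vartheta$-alternative, \eqref{eq:BH} with $E=\{\Delta_b(\tilde y_T)\ge\vartheta\}$ gives
\[
\P_b(\Delta_b(\tilde y_T)\ge\vartheta)+\P_{\bb}(\Delta_{\bb}(\tilde y_T)\ge\vartheta)\ge\tfrac12\e^{-\KL(b,\bb)}.
\]
It remains to bound the divergence. Note that $\cC_T\le CR$ by Lemma~\ref{lem:basic}(c).

(a) Take $\lambda=1+\frac\beta4\log(T/R)$ and $\sigma=\sqrt{\lambda/T}$. Since $\e^{-\lambda}\ge\e^{-1}T^{-1/4}$, Proposition~\ref{prop:hyp}(a) applies for large $T$. If $\beta>0$, then \eqref{eq:margin} and H\"older's inequality show that
\[
\E_b\sum_{k\le N_T}|Y_k-x_0|\le C\,\cC_T^\beta(\E_bN_T)^{1-\beta}\le CT(R/T)^\beta\le CT\e^{-\lambda}.
\]
For $\beta=0$, the resulting bound follows from $\E_bN_T\le CT$. Also $R\le CT\e^{-\lambda}$. At $z=x_0-t$ with $t\ge w\e^{-\lambda}$, the bracket in \eqref{eq:KL} is therefore at most $CTt$. Hence
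\begin{equation}\label{eq:KLa}
\KL(b,\bb)\le\frac{CT\sigma^2}{\lambda^2}\int_{w\e^{-\lambda}}^w\frac{\mathrm dt}t=C,\qquad\text{while}\quad\vartheta=c(\lambda/T)^q.
\end{equation}

(b) Use Proposition~\ref{prop:hyp}(b). By \eqref{eq:margin}, $(y-x_0-w)^+\le C\Delta_b(y)$ on $I$. Thus \eqref{eq:KL} gives
\begin{equation}\label{eq:KLb}
\KL(b,\bb)\le CR,\qquad\text{while}\quad\vartheta=c.
\end{equation}
This completes the proof.
\end{proof}

\begin{remark}
(a) For $R=T$, the constraint on the strategy is void, so the agent may simply watch the process. The two drifts in part (a) then differ by $O(T^{-1/2})$ on a fixed bounded interval. The divergence therefore stays bounded if the process starts from its invariant law, as in \cite{CDS}. Hence the rate $T^{-q}$ of \cite[Theorem~2.3]{CDS} is optimal on the margin class itself.

(b) By part (b), a strategy with $R_T\le C\log T$ on $\cP_1$ has worst-case simple regret at least $T^{-C'}$ on $\cP_1$, and so on every larger class. Some condition linking $\kappa$ to $q$ is thus necessary in Theorem~\ref{thm:simple}(a).
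\end{remark}

\section{The cumulative regret}\label{sec:cum}
We now bound the cost of the strategy of Section~\ref{sec:strategy}, and then show that no strategy is cheaper by more than a constant factor when $\varepsilon=1/T$.

\subsection{Upper bounds on the cumulative regret}
For $\beta=1/2$, we need to know that $V_j$ does not fall far below the largest maximiser. The exponent $3/2$ in the definition of $V_{j+1}$ is chosen for this purpose. The proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:lag}
Let $(b,g)\in\cP_{1/2}$ and $\delta_j=(x^*-V_j)^+$. Then $\E_b[\delta_j\1_{\Omega_{j-1}}]\le Ch_j$ for $1\le j\le J$.
\end{lemma}

\begin{theorem}\label{thm:cum}
Let $\kappa\ge4$ and $\beta\ge0$. For large $T$ and all $\varepsilon\in[1/T,1]$, the strategy $K(T,\varepsilon,\kappa)$ satisfies
\[
\sup_{(b,g)\in\cP_\beta}R_T\le C\big(\varepsilon T+r_\beta(T)\big).
\]
In particular, $K(T,1/T,4)$ has cumulative regret $O(r_\beta(T))$ on $\cP_\beta$ for every $\beta\ge0$.
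\end{theorem}

\begin{proof}
The probes contribute at most $C\varepsilon T$ to $\cC_T$, and the first epoch contributes at most $Cu_1\le C\log T$. By Lemma~\ref{lem:basic}(c), applied conditionally, the rounds after epoch $J$ contribute at most $CT\,\E_b\Delta(U_{J+1})$. As $T\le Cm_J$,
\begin{equation}\label{eq:sum}
R_T\le C\Big(\varepsilon T+\log T+\sum_{j=1}^Jm_j\,\E_b\big[\Delta(U_{j+1})+u_j\Delta(V_{j+1})\big]\Big).
\end{equation}
Since $\kappa\ge4$, the estimates \eqref{eq:BD} are available for $p=1$ and $q\le1$.

\emph{The case $\beta<1/2$.} Here $q<1$, and the sum in \eqref{eq:sum} is at most
\[
C\lambda_\beta^q\sum_{j\le J}u_j^{1+2q}m_j^{1-q}\le C\lambda_\beta^qT^{1-q}\le Cr_\beta(T).
\]

\emph{Reduction for $\beta\ge1/2$.} We apply \eqref{eq:BD} with exponent $1/2$, that is, $q=1$. The events $\Omega_j^{\mathsf c}$ then contribute at most $C\lambda\sum_ju_j^3\e^{-u_j/2}\le C\log T$ to the sum. It remains to bound the $j$th term on $\Omega_j$, where $\cX\subset I_j$. Below, $x\in\cX$ is nearest to the point $y$ under consideration, and $d=|x-y|$.

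\emph{The case $\beta=1/2$.} We have $d\le L\Delta(y)^{1/2}$ and, since $x\le x^*$, $d_{j,3}(x,y)\le d+\delta_j$. For $y=U_{j+1}$, \eqref{eq:acc} gives $\Delta(y)\le C\omega_{j,3}(d+\delta_j)$ on $\Omega_j$, and so
\[
\Delta(U_{j+1})\le C\big(u_jh_j^2+\sqrt{u_j}\,h_j\delta_j\big).
\]
For $y=V_{j+1}$, \eqref{eq:opt} gives $c_0^{-2}\Delta(y)\le h_j^{1/2}d^{3/2}+\Xi_{j,3}(d+\delta_j)$, and so
\[
\Delta(V_{j+1})\le C\big(h_j^2+\Xi_{j,3}^2+\Xi_{j,3}\delta_j\big).
\]
Given the first $j-1$ epochs, the second moment of $\Xi_{j,3}$ is at most $Ch_j^2$, by Proposition~\ref{prop:est}(b). Together with Lemma~\ref{lem:lag}, this bounds the $j$th term by
\[
Cm_ju_jh_j^2=C(u_j+j)\le CJ.
\]
The sum is thus $O(J^2)=O(\log^2T)$.

\emph{The case $\beta>1/2$.} Lowering the exponent in \eqref{eq:margin}, we may assume $\beta<2/3$. For $y=V_{j+1}$, \eqref{eq:opt} with $i=2$ gives $c_0^{-2}\Delta(y)\le h_j^{1/2}d^{3/2}+\Xi_{j,2}d$, and so
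\[
\Delta(V_{j+1})\le C\big(h_j^{1/(2-3\beta)}+\Xi_{j,2}^{1/(1-\beta)}\big).
\]
Both exponents exceed $2$. Moreover, $h_j$ and each fixed $L^p$ norm of $\Xi_{j,2}$ are $O(\sqrt{j/m_j})$, by Proposition~\ref{prop:est}(a). Hence $\sum_ju_jm_j\E_b[\Delta(V_{j+1})\1_{\Omega_j}]\le Cu_1$.

For $y=U_{j+1}$, \eqref{eq:acc} with $i=4$ gives $\Delta(y)\le C\omega_{j,4}(d+\zeta\rho_j)$ on $\Omega_j$. Fix $\alpha\in(1,q)$, and note that $q<3/2$. If $u_j\le m_j$, then $\omega_{j,4}=\e c_1\sqrt{\rho_j\log(\e/\rho_j)}$, so that
\[
\Delta(U_{j+1})\le C\big(\omega_{j,4}^{2q}+\omega_{j,4}\rho_j\big)\le C\rho_j^\alpha.
\]
If $u_j>m_j$, the bound $\Delta(U_{j+1})\le C\rho_j^\alpha$ is trivial. Finally, $\sum_jm_j(1\wedge u_1/m_j)^\alpha\le Cu_1\le C\log T$.
\end{proof}

\begin{remark}\label{rem:anytime}
If the horizon is unknown, run the $J$ epochs afresh for $J=1,2,\dots$, with $\kappa=4$ and $\varepsilon=2^{-J-1}$. There are no probes, and the proof above bounds the expected sum of the $\Delta(Y_k)$ over stage $J$ by $Cr_\beta(2^J)$. The stages are independent. Stage $J\ge2$ begins by time $T$ only if $N_T\ge2^{J-1}$, which has probability at most $CT2^{-J}$. Summing over $J$ gives, for all large $T$, $R_T\le Cr_\beta(T)$ if $\beta<1/2$ and $R_T\le Cr_\beta(T)\log T$ otherwise.
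\end{remark}

\subsection{Lower bound for the cumulative regret}
For $\beta=0$ and barrier strategies, the following statement is \cite[Theorem~4.2]{CDS}.

\begin{theorem}\label{thm:lowcum}
Under the assumptions of Proposition~\ref{prop:hyp} and for large $T$, every strategy satisfies
\[
\sup_{(b,g)\in\cP_\beta}R_T\ge c\,r_\beta(T).
\]
\end{theorem}

\begin{proof}
Put $R=1\vee\sup_{\cP_\beta}R_T$. It suffices to show $R\ge cr_\beta(T)$, and since $r_\beta(T)\le C\sqrt T$, we may assume $R\le\sqrt T$. Take a $\vartheta$-alternative. By Lemma~\ref{lem:basic}(c), $\cC_T\le CR$ under both drifts. Let $E$ be the event that $\Delta_b(Y_k)\ge\vartheta$ for at least $T/(8c_0\zeta)$ indices $k\le N_T$. Markov's inequality gives $\P_b(E)\le CR/(T\vartheta)$. On $E^{\mathsf c}$, either $N_T<T/(4c_0\zeta)$, or $\Delta_{\bb}(Y_k)\ge\vartheta$ for at least $T/(8c_0\zeta)$ indices $k\le N_T$. By Lemma~\ref{lem:basic}(d) and $\vartheta\le C$, we get $\P_{\bb}(E^{\mathsf c})\le CR/(T\vartheta)$ as well. Now \eqref{eq:BH} yields
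\begin{equation}\label{eq:test}
R\ge cT\vartheta\,\e^{-\KL(b,\bb)}.
\end{equation}

If $\beta<1/2$, insert \eqref{eq:KLa}, where $\lambda\ge1+\frac\beta8\log T$. This gives $R\ge cr_\beta(T)$.

If $\beta>1/2$, insert \eqref{eq:KLb}. This gives $R\e^{CR}\ge cT$, and hence $R\ge c\log T$.

If $\beta=1/2$, use Proposition~\ref{prop:hyp}(c) for all $h=2^{-l}$, $l\in\N$, in the interval $[T^{-1/8},c]$. There are at least $c\log T$ such values. For each of them, \eqref{eq:test} implies
\[
\KL(b,\bb_h)\ge\log(cTh^2/R)\ge\tfrac14\log T-C.
\]
On the other hand, $\sum_hh(y-x_0-h)^+\le2(y-x_0)^2\le C\Delta_b(y)$ on $I$. Since all these alternatives share the same payoff, \eqref{eq:KL} gives
\[
\sum_h\KL(b,\bb_h)\le C\sum_hh\Big(\E_b\sum_{k\le N_T}(Y_k-x_0-h)^++R\Big)\le CR.
\]
Thus $R\ge c\log^2T$.
\end{proof}

We can now describe the trade-off between the two regrets. Let $\mathfrak S_\beta(T,R)$ be the infimum of $\sup_{\cP_\beta}\E_b\Delta_b(\tilde y_T)$ over all recommendations and all strategies with $\sup_{\cP_\beta}R_T\le R$.

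\begin{corollary}
Under the assumptions of Proposition~\ref{prop:hyp} and for large $T$, no strategy meets a budget $R<cr_\beta(T)$. Uniformly in $Cr_\beta(T)\le R\le T$,
\[
\mathfrak S_\beta(T,R)\asymp\begin{cases}T^{-1/2},&\beta=0,\\[2pt]\big(\log(\e T/R)/T\big)^{1/(2-2\beta)},&0<\beta<1,\end{cases}
\]
and $-\log\mathfrak S_\beta(T,R)\asymp R$ for $\beta\ge1$.
\end{corollary}

\begin{proof}
The negative statements are Theorems~\ref{thm:lowcum} and \ref{thm:lowsimple}. For $\beta<1$, take $\kappa=4\vee\lceil2+2q\rceil$ and $\varepsilon=c'R/T$ with a small constant $c'$. Theorem~\ref{thm:cum} gives $R_T\le R$, and Theorem~\ref{thm:simple}(a) gives the claimed rate. For $\beta\ge1$, use Theorem~\ref{thm:simple}(b) with $m=\lfloor c'R\rfloor$.
\end{proof}

\section{Concluding remarks}\label{sec:fin}
Two features separate this problem from a continuum-armed bandit. A round with barrier $y$ is informative about all lower barriers. Moreover, however rough $g$ may be, it is known, and the unknown factor $1/\xi_b$ is smooth. Valid confidence widths therefore do not depend on $\beta$, which is why adaptation costs nothing. The logarithm in \eqref{eq:frontier} has a separate origin. A strategy with small regret accumulates local time of order $Tt$ at distance $t$ below the optimal barrier, except for very small $t$. The variance of the estimated slope at the barrier is then of order $\int\mathrm dt/(Tt)$, and the budget determines where this integral is cut off.

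\paragraph*{Future research}
Our results identify rates but not constants, and the widths in Section~\ref{sec:strategy} are too conservative for direct practical use. For $\beta\ge1/2$, we have not shown that the extra logarithm in Remark~\ref{rem:anytime} can be removed when the horizon is unknown. It would also be interesting to know the corresponding rates for discretely observed paths and for the reflection problems of \cite{CST}.

\appendix
\section{Remaining proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
We can write $\psi(x)=2\int_{-\infty}^x\exp(-2\int_z^xb)\dd z$. Put $\tilde\psi(x)=2\int_x^\infty\exp(2\int_x^zb)\dd z$, so that $\frac12\tilde\psi'+b\tilde\psi=-1$. The drift is uniformly bounded on compact sets and points inwards with strength at least $\gamma$ outside $[-A,A]$. This gives (a), as well as
\begin{equation}\label{eq:tails}
\psi\le C\text{ on }(-\infty,\zeta+1],\qquad\tilde\psi\le C\text{ on }[\zeta,\infty),\qquad\tilde\psi(\zeta)\ge c.
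\end{equation}

(b) Before $\zeta+1$ is hit, It\^o's formula gives $t+\int_0^t\psi(X)\dd W=\xi_b(X_t)\le C$. The stochastic integral has quadratic variation at most $Ct$. By the exponential martingale inequality, the hitting time exceeds $t$ with probability at most $C\e^{-ct}$. The return from $\zeta+1$ to $\zeta$ is treated in the same way, using $-\int_\zeta^x\tilde\psi$ in place of $\xi_b$. Enlarging $c_0$ gives (b).

For the remaining parts, let $F(x)=\cosh(\gamma x)$. Then $\frac12F''+bF'\le C-\gamma^2F/2$, and resets decrease $F(X)$. It\^o's formula for $\e^{\gamma^2t/2}F(X_t)$, localisation and Fatou's lemma give $\sup_t\E_bF(X_t)\le C$. In particular, $\E_b|X_T|\le C$.

Let $v\ge0$ be either $\1_{(-\infty,\zeta]}$ or a function as in (e). Define $\varphi_v$ by $\varphi_v(0)=0$ and
\[
\varphi_v'(x)=2s'(x)\int_{-\infty}^x\frac{v(z)}{s'(z)}\dd z\quad(x\le\zeta),\qquad\varphi_v'(x)=\theta_v\tilde\psi(x)\quad(x\ge\zeta),
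\]
where $\theta_v\ge0$ makes $\varphi_v'$ continuous. By \eqref{eq:tails}, $\varphi_v'$ is bounded. It is also locally Lipschitz, so It\^o's formula applies between resets and gives
\begin{equation}\label{eq:ito}
\varphi_v(X_T)+\sum_{k\le N_T}\varphi_v(Y_k)=\int_0^Tv(X_t)\dd t-\theta_vO_T+\int_0^T\varphi_v'(X_t)\dd W_t.
\end{equation}

(c), (d) For $v=\1_{(-\infty,\zeta]}$, we have $\varphi_v=\xi_b\in[y_1/c_0,c_0\zeta]$ on $I$, and $\theta_v,|\varphi_v'|\le C$. Thus
\begin{equation}\label{eq:wald}
\sum_{k\le N_T}\xi_b(Y_k)=T-(1+\theta_v)O_T-\varphi_v(X_T)+\int_0^T\varphi_v'(X_t)\dd W_t.
\end{equation}
Taking expectations gives $\E_bN_T\le CT$. Since $g=\xi_b\cdot(\Phi_b(g)-\Delta)$, it also gives
\[
R_T=\E_b\sum_{k\le N_T}\xi_b(Y_k)\Delta(Y_k)+\Phi_b(g)\big((1+\theta_v)\E_bO_T+\E_b\varphi_v(X_T)\big).
\]
As $0<\Phi_b(g)\le C$ and $\E_b|\varphi_v(X_T)|\le C$, (c) follows. If $N_T<T/(4c_0\zeta)$, one of the last three terms in \eqref{eq:wald} exceeds $T/4$ in modulus. Markov's inequality for the first two and Chebyshev's inequality for the third give (d).

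(e) In this case, $\theta_v,|\varphi_v'|\le C\int v$, and $\varphi_v(y)\le C\int v(z)(y-z)^+\dd z$ for $y\in I$. Take expectations in \eqref{eq:ito}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:est}]
In this proof, constants do not depend on $p$. We use two classical results.
\begin{itemize}
\item The first Ray--Knight theorem \cite[Theorem~XI.2.2]{RY}: for a Brownian motion started at $0$ and stopped on hitting $\ell>0$, the local time at level $\ell-t$, $t\in[0,\ell]$, is a squared Bessel process of dimension $2$ started at $0$.
\item The Burkholder--Davis--Gundy inequality in the form of \cite[Proposition~4.2]{BY}: for a continuous local martingale $G$ with $G_0=0$ and $p\ge2$, $\|\sup_t|G_t|\|_p\le C\sqrt p\,\|\langle G\rangle_\infty\|_{p/2}^{1/2}$.
\end{itemize}

\emph{Step 1: definition of $\Xi$.} Let $\cE(x)=\sup_{[0,x]}|\hat\psi-\psi|$. Let $\bar\cE(a)$ be the average of $\cE$ over $[a,U]$, with $\bar\cE(U)=\cE(U)$. Since $\hat f=Hg/\xi_b$, the left-hand side of \eqref{eq:incr} equals $|(g/\xi_b)(x)|\,|H(y)-H(x)|$. On $[y_1,U]$,
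\[
|H'|=\big|\psi(\hat\xi-\xi_b)-\xi_b(\hat\psi-\psi)\big|/\hat\xi^2\le C\cE.
\]
The average of a nondecreasing function over an interval is nondecreasing in both endpoints. For $x\le y$, this gives $\int_x^y\cE\le\int_{x\wedge a}^y\cE\le d_a(x,y)\bar\cE(a)$. Hence \eqref{eq:incr} holds with $\Xi(a)=C\bar\cE(a)$. As $\cE\le c_0$, the moment bounds are trivial for $p>m/4$, and we assume $2\le p\le m/4$ from now on.

\emph{Step 2: the error of $\hat s'$.} The process $s(X)$ is a time-changed Brownian motion, and its local time at $s(x)$ is $s'(x)$ times that of $X$ at $x$. Put $t(x)=s(\zeta+1)-s(x)$. By the Ray--Knight theorem,
\[
s'(x)\Lambda^x=Z_{t(x)}\quad(0\le x\le\zeta+1),\qquad Z_t=\sum_{i\le k}Z^{(i)}_{(t-t(\ell_i))^+},
\]
with independent squared Bessel processes $Z^{(i)}$ of dimension $2$ started at $0$. At time $t=t(x)$, the process $Z$ has drift $2\nu(x)$ and $\mathrm d\langle Z\rangle_t=4Z_t\dd t$. It is positive on $[t(U_-),t(0)]$. On this interval, It\^o's formula gives
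\[
\mathrm d\log Z_t=\frac{2\nu-2}{Z_t}\dd t+\mathrm dG_t,\qquad\mathrm d\langle G\rangle_t=\frac4{Z_t}\dd t,
\]
for a continuous local martingale $G$. The substitution $t=t(z)$ turns $\mathrm dt/Z_t$ into $-\mathrm dz/\Lambda^z$. Integrating from $t(x)$ to $t(0)$, we obtain
\[
\log\hat s'(x)-\log s'(x)=G_{t(0)}-G_{t(x)},\qquad\langle G\rangle_{t(0)}-\langle G\rangle_{t(x)}=4\int_0^x\frac{\mathrm dz}{\Lambda^z}.
\]
The variable $D(x)=\sup_{[0,x]}|\log(\hat s'/s')|$ is at most $2\sup_{t\in[t(x),t(0)]}|G_t-G_{t(x)}|$. The Burkholder--Davis--Gundy and Minkowski inequalities therefore give
\begin{equation}\label{eq:D}
\|D(x)\|_p^2\le Cp\int_0^x\|1/\Lambda^z\|_{p/2}\dd z,\qquad x\in[0,U_-].
\end{equation}
The local time at $z\in[0,\ell)$ of a path with level at least $\ell$ is exponential, with mean at least $c(\ell-z)$. A $\operatorname{Gamma}(k',1)$ variable $\Gamma$ satisfies $\E\Gamma^{-r}\le(k'-r)^{-r}$ for integers $1\le r<k'$. Taking $r=\lceil k'/2\rceil$, we see that, whenever $k'\ge2$ paths have level at least $\ell$,
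\begin{equation}\label{eq:inv}
\|1/\Lambda^z\|_{k'/2}\le\frac C{k'(\ell-z)},\qquad0\le z<\ell.
\end{equation}

\emph{Step 3: the error of $\hat\psi$.} Apply the It\^o--Tanaka formula to $x\mapsto\xi_b(x\wedge0)$ along each path and sum. This shows that $\frac12\psi(0)\Lambda^0-S$ is the integral $\int\psi(X)\1\{X<0\}\dd W$ along the concatenated paths. By \eqref{eq:tails}, its quadratic variation is at most $C$ times their total duration. By Lemma~\ref{lem:basic}(b), that duration has $L^p$ norm at most $C(k+p)\le Ck$. Hence $\|\frac12\psi(0)\Lambda^0-S\|_{2p}\le C\sqrt{pk}$. Since $2p\le k/2$, \eqref{eq:inv} with $\ell=y_1$ gives $\|1/\Lambda^0\|_{2p}\le C/k$. Thus $D_0=|S/\Lambda^0-\psi(0)/2|$ satisfies $\|D_0\|_p\le C\sqrt{p/m}$.

By \eqref{eq:psi}, $\psi(x)=2s'(x)(\psi(0)/2+\int_0^x1/s')$. Comparing this with the definition of $\hat\psi$ yields
\[
\cE(x)\le C\big(D(x\wedge U_-)+D_0+1/m\big),\qquad x\in[0,U].
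\]
Indeed, this follows from Lemma~\ref{lem:basic}(a) if $D(x\wedge U_-)+D_0\le1$, and from $\cE\le c_0$ otherwise. With \eqref{eq:D}, we arrive at
\begin{equation}\label{eq:E}
\|\cE(x)\|_p^2\le\frac{Cp}m\big(1+Q(x)\big),\qquad Q(x)=m\int_0^{x\wedge U_-}\|1/\Lambda^z\|_{p/2}\dd z.
\end{equation}

\emph{Step 4: the three bounds.} By the Minkowski and Jensen inequalities, $\|\bar\cE(a)\|_p^2$ is at most the average of the bound \eqref{eq:E} over $[a,U]$.

(a) Using the $m$ paths with level $U$ in \eqref{eq:inv} gives $Q(x)\le C\log\big(m\wedge\frac U{U-x}\big)$. The average of $\log\frac U{U-x}$ over $[(1-\rho)U,U]$ is $\log(\e/\rho)$.

(b) Put $V_-=(1-1/m)V$. Use the $um$ paths with level $V$ for $z\le V_-$, and the $m$ paths with level $U$ for $z>V_-$. For $x\in[V,U]$, this gives
\[
Q(x)\le C\Big(\frac{\log m}u+\log\frac{U-V+U/m}{(U-x)\vee(U/m)}\Big).
\]
The last logarithm vanishes if $V=U$. Otherwise it is at most $\log(1+\frac{U-V}{U-x})$, whose average over $[V,U]$ is $2\log2$.

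(c) If $\lfloor\varepsilon m\rfloor\ge p$, use the paths with level $U$ for $z\le(1-\varepsilon)U$, and those with level $\zeta+1$ beyond. This gives $Q(U)\le C\log(\e/\varepsilon)$. Otherwise $m<(p+1)/\varepsilon$, so $\log(\e m)\le2p\log(\e/\varepsilon)$, and the claim follows from (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
\emph{Construction of the drifts.} Fix $y_1<x_0<y_2<\zeta\wedge A$. Multiply any element of $\Sigma$ by a $[0,1]$-valued Lipschitz function which is $0$ on $[0,y_2]$ and $1$ outside $(-A,A)$. This gives $b\in\Sigma$ with $b=0$, and hence $\psi_b'=2$, on $[0,y_2]$. Choose $w>0$ so that $[x_0-w,x_0+2w]\subset(y_1,y_2)$ and $6w\psi_b\le\xi_b$ on $[y_1,y_2]$.

Let $\chi$ be smooth and nonincreasing, zero to the left of $x_0-w$ and constant to the right of $x_0+2w$, with $|\chi'|\le c_*$. Set
\[
\bb=-\frac{\chi'}{2(\psi_b+\chi)}\quad\text{on }[y_1,y_2],\qquad\bb=b\quad\text{elsewhere}.
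\]
For a small enough constant $c_*$, we have $\psi_b+\chi\ge\psi_b/2$ on $[0,y_2]$ and $|\bb-b|\le1\wedge C|\chi'|$. In particular, $\bb\in\Sigma$. The function $\psi_b+\chi$ solves $\frac12\psi'+\bb\psi=1$ on $[0,y_2]$ and equals $\psi_{\bb}$ at $0$. Hence $\psi_{\bb}=\psi_b+\chi$ on this interval. On $[y_1,y_2]$, the function $\pi=\log(\xi_{\bb}/\xi_b)\le0$ therefore satisfies
\[
\pi'(x)=\frac{\chi(x)\xi_b(x)-\psi_b(x)\int_0^x\chi}{\xi_b(x)\xi_{\bb}(x)}.
\]
For $x\le x_0+2w$, we have $|\int_0^x\chi|\le3w|\chi(x)|$. By the choice of $w$, there is thus a constant $c_2>0$ with
\begin{equation}\label{eq:pi}
\pi'\le-c_2|\chi|\ \text{ on }[y_1,x_0+2w],\qquad|\pi'|\le C|\chi|\ \text{ and }\ |\pi''|\le C(|\chi|+|\chi'|)\ \text{ on }[y_1,y_2].
\end{equation}

\emph{Construction of the payoffs.} Let $\phi\ge0$ be continuous on $(y_1,y_2)$, with $\phi(x_0)=0$ and $\phi\to\infty$ at both ends. For a constant $P\ge1$, set
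\[
g(y)=y-y_1\ \text{ on }(0,y_1],\qquad g=P\xi_b\e^{-\phi}\ \text{ on }(y_1,y_2),\qquad g=0\ \text{ on }[y_2,\infty).
\]
Then $g\in\cG$ as soon as $M\ge M_0=P\xi_b(y_2)$. On $(y_1,y_2)$, we have $g/\xi_b=P\e^{-\phi}$ and $g/\xi_{\bb}=P\e^{-\phi-\pi}$. In particular, $\Phi_{\bb}(g)\ge\Phi_b(g)=P$. For $\beta>0$, we shall verify in each case that, for some point $x_1$,
\begin{equation}\label{eq:growth}
\phi(y)\ge c|y-x_0|^{1/\beta},\qquad(\phi+\pi)(y)-(\phi+\pi)(x_1)\ge c|y-x_1|^{1/\beta},\qquad y\in(y_1,y_2),
\end{equation}
with $c$ independent of $P$, $M$ and the free parameters in (a) and (c). As $1-\e^{-t}\ge(t\wedge1)/2$, this implies
\[
\Delta_b(y)\ge c'P|y-x_0|^{1/\beta},\qquad\Delta_{\bb}(y)\ge c'P|y-x_1|^{1/\beta},\qquad y\in(y_1,y_2).
\]
Outside $(y_1,y_2)$, both regrets are at least $P>\Delta_0$. Choosing $P$ with $(c'P)^{-\beta}<\eta/2$, we see that both pairs satisfy Assumption~\ref{ass} with a single maximiser. So $(\bb,g)$ is a $c|x_1-x_0|^{1/\beta}$-alternative.

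Fix a smooth nondecreasing function $\Theta$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Fix also a convex function $\phi_\infty\ge0$ on $(y_1,y_2)$ which vanishes on $[x_0-w,x_0+2w]$ and tends to infinity at both ends.

\emph{Verification of {\rm(a)}.} Let
\[
\chi(x)=-\sigma\,\Theta\Big(\frac1\lambda\log\frac w{x_0-x}\Big)\quad(x<x_0),\qquad\chi(x)=-\sigma\quad(x\ge x_0).
\]
Then $\chi'(x_0-t)$ vanishes unless $w\e^{-\lambda}\le t\le w$, and there it is bounded in modulus by $C\sigma/(\lambda t)$. This gives the stated bound on $b-\bb$. It also gives $|\chi'|\le c_*$, because $\sigma\le c\e^{-\lambda}$. Put $h=w\sigma^{\beta/(1-\beta)}\le w$, $x_1=x_0+h$ and
\[
\phi(y)=\tfrac12c_2\sigma\big((y-x_0)^+\wedge h\big)+\dist(y,[x_0,x_1])+\phi_\infty(y).
\]
On $[x_0,x_1]$, the slope of $\phi$ is $c_2\sigma/2$, and by \eqref{eq:pi} that of $\phi+\pi$ is at most $-c_2\sigma/2$. Since $|\pi'|\le C\sigma\le1/2$, both functions increase at rate at least $1/2$ as $y$ moves away from this interval. They are thus minimised at $x_0$ and $x_1$, respectively. At distance $d$ from its minimiser, each exceeds its minimum by at least $c\sigma d$, and by at least $d/4$ if $d\ge2h$. For $\beta>0$ and $d\le2h$, we have $\sigma d\ge cd^{1/\beta}$, so \eqref{eq:growth} holds. For all $\beta\in[0,1)$, every point is at distance at least $h/2$ from $x_0$ or from $x_1$. Hence $\Delta_b\vee\Delta_{\bb}\ge c\sigma h=cw\sigma^{2q}$.

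\emph{Verification of {\rm(b)}.} Let $\chi(x)=-\sigma\Theta((x-x_0-w)/w)$ with a small fixed $\sigma$, and let $x_1=x_0+2w$. Then $\pi(x_0)=0$ and $\pi(x_1)=-2\mu$ for some $\mu>0$. Put $\alpha=1\wedge\beta^{-1}$, let $k$ be twice the $\alpha$-H\"older constant of $\pi$ on $[y_1,y_2]$, and set
\[
\phi(y)=\min\big\{k|y-x_0|^\alpha,\ \mu+k|y-x_1|^\alpha\big\}+\phi_\infty(y).
\]
Then $\phi(y)\ge\mu\wedge k|y-x_0|^\alpha$. Moreover, $(\phi+\pi)(y)+\mu\ge\mu\wedge\frac k2|y-x_1|^\alpha$, with equality at $x_1$. Since $\alpha\le1/\beta$, this gives \eqref{eq:growth}.

\emph{Verification of {\rm(c)}.} Let $\chi(x)=-\sigma h\,\Theta((x-x_0-h)/h)$ with a small fixed $\sigma$ and $h\le w$, and put $\mu=c_2\sigma$. The function $\pi$ vanishes to the left of $x_0+h$. By \eqref{eq:pi}, $|\pi'|\le C_1h$ for a constant $C_1$, $\pi'\le-\mu h$ on $[x_0+2h,x_0+2w]$, and $|\pi''|\le Ch$ on $[x_0+2h,y_2]$. Choose $k>0$ so small that $t=\mu/(2k)\ge2$ and $\mu^2/(4k)-2\mu\ge C_1+1$. Set
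\[
\phi(y)=k(y-x_0)^2+\phi_\infty(y),
\]
which does not depend on $h$. For small $h$,
\[
(\phi+\pi)(x_0+th)\le h^2\big(kt^2-\mu(t-2)\big)\le-(C_1+1)h^2.
\]
For $y\le x_0+2h$, on the other hand, $(\phi+\pi)(y)\ge k(y-x_0)^2-C_1h^2$. A minimiser $x_1$ of $\phi+\pi$ therefore satisfies $x_1>x_0+2h$. From $k(x_1-x_0)^2\le-\pi(x_1)\le C_1h(x_1-x_0)$, we also get $x_1-x_0\le Ch$. For $y\le x_0+2h$, it follows that
\[
(\phi+\pi)(y)-(\phi+\pi)(x_1)\ge k(y-x_0)^2+h^2\ge c(y-x_1)^2.
\]
On $[x_0+2h,y_2)$, the function $(\phi+\pi)(y)-\frac k2y^2$ is convex for small $h$, so the same difference is at least $\frac k2(y-x_1)^2$ there. This proves \eqref{eq:growth}, with $|x_1-x_0|\ge2h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lag}]
Fix $j<J$, work on $\Omega_j$, and abbreviate $\Xi=\Xi_{j,3}$. We exhibit a point close to $x^*$ which passes the test defining $V_{j+1}$. Put
\[
\varrho=C_2\Big(h_j+\frac{\Xi^2}{h_j}\Big)+\frac{\delta_j}{8n},\qquad C_2=(2+8n)^2\vee c_0^2L^2(1+8n).
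\]
Then $\varrho\ge C_2\Xi$, $\sqrt{h_j\varrho}\ge(2+8n)\Xi$ and $\delta_j\le8n\varrho$. By \eqref{eq:opt},
\begin{equation}\label{eq:star}
\hat f_j(y)-\hat f_j(x)\le-c_0^{-2}\Delta(y)+\Xi\,(|x-y|+8n\varrho),\qquad x\in\cX,\ y\in I_j.
\end{equation}
Let $\mathcal J$ be the connected component of $\{y\in I_j:\dist(y,\cX)\le2\varrho\}$ containing $x^*$. It is a compact interval of length at most $4n\varrho$. Let $y^\circ$ maximise $\hat f_j$ over $\mathcal J$, and let $x\in\cX$ be nearest to $y^\circ$. Then $x\in\mathcal J$, so $\hat f_j(y^\circ)\ge\hat f_j(x)$.

We claim that $|y^\circ-x|\le\varrho$. Otherwise, \eqref{eq:margin} and \eqref{eq:star} would give
\[
|y^\circ-x|^2\le L^2\Delta(y^\circ)\le c_0^2L^2(1+8n)\,\Xi\,|y^\circ-x|\le\varrho\,|y^\circ-x|,
\]
which is a contradiction.

Now let $y\in I_j$ and $d=|y-y^\circ|$. If $y\in\mathcal J$, then $\hat f_j(y)-\hat f_j(y^\circ)\le0$. If $y\notin\mathcal J$, then $|y-x|>2\varrho$, so that $d>\varrho$ and $|y-x|\le2d$. In this case, \eqref{eq:star} gives
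\[
\hat f_j(y)-\hat f_j(y^\circ)\le\hat f_j(y)-\hat f_j(x)\le(2+8n)\,\Xi\,d\le h_j^{1/2}d^{3/2}.
\]
Furthermore, $d_{j,i}(x,y)\le d_{j,i}(y^\circ,y)+|x-y^\circ|\le2d_{j,i}(y^\circ,y)$ for each $i$. By \eqref{eq:half}, it follows that $\hat f_j(y)-\hat f_j(y^\circ)\le w_j(x,y)/2\le w_j(y,y^\circ)$.

Thus $y^\circ$ passes the test, and $V_{j+1}\ge y^\circ\ge x^*-4n\varrho$. In other words,
\[
\delta_{j+1}\1_{\Omega_j}\le4nC_2\big(h_j+\Xi^2/h_j\big)+\tfrac12\delta_j\1_{\Omega_{j-1}}.
\]
Let $e_j=\E_b[\delta_j\1_{\Omega_{j-1}}]/h_j$. We have $\E_b\Xi^2\le Ch_j^2$ by Proposition~\ref{prop:est}(b), and $h_j\le\sqrt2\,h_{j+1}$. Hence $e_{j+1}\le C+e_j/\sqrt2$. Since $e_1=0$, the sequence $(e_j)$ is bounded.
\end{proof}

\end{document}
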